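\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Factoring the hyperdeterminant of a polynomial]
{A short proof of the factorization of the hyperdeterminant of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oeding determined the irreducible factors, and their multiplicities, of the
hyperdeterminant and the $\mu$-discriminant of a symmetric tensor. We derive his
theorem from one Taylor expansion of a product of linear forms. The linear term
gives the factors and the quadratic term gives the exact multiplicities.
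\end{abstract}

\maketitle

\section{Introduction}

A form of degree $d$ in $n$ variables has a discriminant. Since the form is also a
symmetric tensor, it has a hyperdeterminant in the sense of Cayley and of Gelfand,
Kapranov and Zelevinsky \cite{GKZ}. Between the two lie the $\mu$-discriminants,
one for each partition $\mu$ of $d$, which remember only part of the symmetry.

For quadrics and for binary cubics the discriminant and the hyperdeterminant agree.
For plane cubics their degrees are $12$ and $36$, and Ottaviani found that the
quotient is the sixth power of the Aronhold invariant. Oeding \cite{Oed} explained
this example by factoring every $\mu$-discriminant of a symmetric tensor. The aim
of this note is to give a short and complete proof of his result.

Section~\ref{sec:comb} interprets the multiplicities as numbers of factorizations.
Section~\ref{sec:alg} contains the two small computations on which the proof rests.
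Section~\ref{sec:geom} introduces the varieties and recalls the classical facts on
duality that we use. In Section~\ref{sec:main} we prove the following statements,
which are Theorems 1.1--1.3 of \cite{Oed}.

Let $V$ be a complex vector space of dimension $n\geq2$, and let $d\geq2$. For a
partition $\lambda=(\lambda_1,\dots,\lambda_s)$ of $d$, the Chow variety
$\Chow_\lambda\subset\PP S^dV$ consists of the products
$v_1^{\lambda_1}\cdots v_s^{\lambda_s}$. Write $\Xi_\lambda$ for the irreducible
equation of its dual $\Chow_\lambda^\vee$ if that is a hypersurface, and put
$\Xi_\lambda=1$ otherwise.

\begin{theorem}[Oeding]\label{thm:hyp}
On symmetric tensors, the hyperdeterminant of format $n^{\times d}$ is a nonzero
constant times
\[
\prod_{\lambda\vdash d}\Xi_\lambda^{\,d!/(\lambda_1!\cdots\lambda_s!)}.
\]
\end{theorem}

This is the case $\mu=(1^d)$ of the main theorem. In its statement, $\Seg_\mu$ is
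the Segre--Veronese variety, the $\mu$-discriminant $\Delta_\mu$ is the irreducible
equation of $\Seg_\mu^\vee$, and $\Sym(\Delta_\mu)$ is the restriction of
$\Delta_\mu$ to symmetric tensors.

\begin{theorem}[Oeding]\label{thm:main}
For every partition $\mu$ of $d$,
\begin{equation}\label{eq:sets}
\Seg_\mu^\vee\cap\,\PP(S^dV^*)=\bigcup_{\lambda\prec\mu}\Chow_\lambda^\vee .
\end{equation}
Moreover $\Seg_\mu^\vee$ is a hypersurface and, up to a nonzero constant,
\begin{equation}\label{eq:product}
\Sym(\Delta_\mu)=\prod_{\lambda\prec\mu}\Xi_\lambda^{M_{\lambda,\mu}} .
\end{equation}
Here $\lambda\prec\mu$ means that $\mu$ refines $\lambda$, and $M_{\lambda,\mu}$ is
the number of ways in which it does so.
\end{theorem}

The next statement tells which factors are nontrivial. It is not needed for
Theorem~\ref{thm:main}, but it follows quickly from the same computations.

\begin{theorem}[Oeding]\label{thm:which}
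The variety $\Chow_\lambda^\vee$ fails to be a hypersurface exactly when
$\lambda=(d-1,1)$, or when $n=2$ and $\lambda$ has a part equal to $1$.
\end{theorem}

The proof in \cite[\S5]{Oed} treats the two inclusions in \eqref{eq:sets}
separately. It then bounds each exponent from below and from above by counting the
points at which a hyperplane is tangent to $\Seg_\mu$. We keep Oeding's idea of
counting these points. A count alone, however, gives only a lower bound: an ordinary
flex tangent touches a plane curve once but is a point of multiplicity two on the
dual curve. One must also know that the tangencies are nondegenerate, and this is
not checked in \cite{Oed}. Holweck and Oeding \cite[\S2]{HO} later corrected a
proposition used in one of the arguments of \cite{Oed}, and proved a general
divisibility theorem for restricted discriminants. They also pointed out the role of
nondegeneracy, by way of Parusi\'nski's Milnor number formula \cite{Par}. For a
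survey see \cite[\S8]{Ott}, and for the duals of Chow varieties of binary forms see
\cite{LS}.

Our simplification is a choice of coordinates. When a repeated linear factor is
perturbed into several nearby factors, we measure these from their mean. This is the
old substitution that removes the second coefficient of a polynomial. It leads to a
single identity, \eqref{eq:key} below, which gives both inclusions at once and
splits the Hessian into blocks that are easily seen to be nondegenerate. (Splitting
a Hessian along a fixed locus is familiar from equivariant Morse theory.) No results
on duals of projections or linear sections are needed, nor Milnor numbers, degree
formulas, or any result of \cite{Oed} or \cite{HO}.

We work over $\CC$. Elements of $V$ are regarded as linear forms on $V^*$, so that
they can be multiplied and divided.

\section{Combinatorial ingredients}\label{sec:comb}

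Let $\lambda=(\lambda_1,\dots,\lambda_s)$ and $\mu=(\mu_1,\dots,\mu_t)$ be
partitions of $d$, with parts in decreasing order. As in \cite[\S2]{Oed},
$M_{\lambda,\mu}$ counts the ordered decompositions
\[
\{1,\dots,t\}=J_1\sqcup\dots\sqcup J_s
\qquad\text{with}\qquad \sum_{j\in J_i}\mu_j=\lambda_i ,
\]
and $\lambda\prec\mu$ means $M_{\lambda,\mu}>0$. In particular
$M_{\lambda,(1^d)}=d!/(\lambda_1!\cdots\lambda_s!)$.

A nonzero $f\in S^dV$ has \emph{type} $\lambda$ if
$f=v_1^{\lambda_1}\cdots v_s^{\lambda_s}$ with the points $[v_i]\in\PP V$ distinct.
A \emph{$\mu$-factorization} of $f$ is a point $u=([u_1],\dots,[u_t])$ of
$(\PP V)^t$ with $[u_1^{\mu_1}\cdots u_t^{\mu_t}]=[f]$. By unique factorization,
these points correspond to the decompositions above through
$J_i=\{j:[u_j]=[v_i]\}$. Therefore
\begin{equation}\label{eq:count}
\text{a form of type $\lambda$ has exactly $M_{\lambda,\mu}$ $\mu$-factorizations.}
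\end{equation}
Every point of $(\PP V)^t$ is a $\mu$-factorization of a form of some type
$\lambda\prec\mu$.

\section{Some polynomial algebra}\label{sec:alg}

Fix $f=v_1^{\lambda_1}\cdots v_s^{\lambda_s}$ of type $\lambda$ and a
$\mu$-factorization $u$ of $f$, scaled so that $u_j=v_i$ for $j\in J_i$. Choose a
hyperplane $W\subset V$ containing none of the $v_i$. For $a\in W^s$ and
$w\in W^t$ put
\[
P(a)=\prod_{i=1}^s(v_i+a_i)^{\lambda_i},\qquad
Q(w)=\prod_{j=1}^t(u_j+w_j)^{\mu_j}.
\]
Each $w\in W^t$ can be written in exactly one way as
\begin{equation}\label{eq:center}
w_j=a_i+b_j\quad(j\in J_i),\qquad \sum_{j\in J_i}\mu_jb_j=0,
\end{equation}
namely with $a_i$ the weighted mean $\lambda_i^{-1}\sum_{j\in J_i}\mu_jw_j$. If
$\lambda_i=1$, then $J_i$ has one element $j$ and $b_j=0$.

\begin{lemma}[Centering]\label{lem:center}
In the coordinates \eqref{eq:center},
\[
Q(w)=P(a)-\frac12\sum_{i:\,\lambda_i\geq2}\ \sum_{j\in J_i}
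\mu_j\,b_j^2\,\frac{f}{v_i^2}+O(|w|^3).
\]
\end{lemma}

\begin{proof}
We have $\prod_{j\in J_i}(y+b_j)^{\mu_j}=\sum_k e_k\,y^{\lambda_i-k}$, where $e_k$
is the $k$-th elementary symmetric function of the $b_j$, each repeated $\mu_j$
times. Here $e_1=0$, and hence $e_2=-\frac12\sum_{j\in J_i}\mu_jb_j^2$. Substitute
$y=v_i+a_i$ and multiply over $i$.
\end{proof}

\begin{lemma}[Partial fractions]\label{lem:frac}
Let $c\in\CC$, $a_i\in W$ and $r_i\in S^2W$. If
$c+\sum_i\left(a_i/v_i+r_i/v_i^2\right)=0$, then $c$ and all the $a_i$ and $r_i$
are zero.
\end{lemma}

\begin{proof}
Only the $i$-th summand can have a pole along $v_i=0$, so $v_i^2$ divides
$a_iv_i+r_i$. Since $V=\CC v_i\oplus W$, this forces $a_i=0$ and $r_i=0$.
\end{proof}

\section{Geometric ingredients}\label{sec:geom}

\subsection{Coordinates on Segre--Veronese and Chow varieties}\label{sec:charts}
Let $U_\mu=S^{\mu_1}V\otimes\dots\otimes S^{\mu_t}V$. The variety
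$\Seg_\mu\subset\PP U_\mu$ is $(\PP V)^t$, embedded by
$u\mapsto[u_1^{\mu_1}\otimes\dots\otimes u_t^{\mu_t}]$. A symmetric tensor
$F\in S^dV^*=(S^dV)^*$ is an element of $U_\mu^*$ by the rule
\[
F(u_1^{\mu_1}\otimes\dots\otimes u_t^{\mu_t})=F(u_1^{\mu_1}\cdots u_t^{\mu_t}).
\]
In the notation of Section~\ref{sec:alg}, $w$ is a system of local coordinates on
$\Seg_\mu$ at $u$, in which $F$ becomes the function $F(Q(w))$.

Likewise $a$ is a system of local coordinates on $\Chow_\lambda$ at $[f]$, in which
$F$ becomes $F(P(a))$. Indeed, the linear term of $P(a)$ is
$f\sum_i\lambda_ia_i/v_i$, so $a\mapsto[P(a)]$ is an immersion at $0$ by
Lemma~\ref{lem:frac}. It also maps neighborhoods of $0$ onto neighborhoods of $[f]$.
For if $[\prod y_i^{\lambda_i}]$ is close to $[f]$, then by compactness $([y_i])_i$
is close to a $\lambda$-factorization of $f$, which is $([v_i])_i$ up to a
permutation of factors with equal exponents.

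So the forms of type $\lambda$, which make up a dense open subset of
$\Chow_\lambda$, are smooth points, with affine tangent space
\[
T_f=\CC f+\sum_i W\cdot f/v_i=\sum_i V\cdot f/v_i .
\]

\subsection{Dual varieties}
Let $X\subsetneq\PP U$ be an irreducible variety, and let $z\mapsto[\xi(z)]$ be a
local parametrization at a smooth point $[\xi(0)]$. A nonzero $F\in U^*$ is
\emph{tangent} to $X$ at this point if $F(\xi(z))$ has no constant or linear term.
The tangency is \emph{nondegenerate} if the quadratic term is a nondegenerate form.
The pairs (smooth point, tangent hyperplane) form a projective bundle $N_X$ over the
smooth locus, so $N_X$ is irreducible of dimension $\dim\PP U-1$. The dual variety
$X^\vee$ is the closure of its image in $\PP U^*$. The dual of $\PP U$ itself is
empty.

The following facts are classical. Part (a) is the biduality theorem
\cite[Ch.~1, Theorem~1.1]{GKZ}, part (b) is Katz's criterion \cite{Katz}, and part
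(c) is the most elementary case of the multiplicity formulas of \cite{Dim,Par}. We
recall the short proofs of the last two.

\begin{prop}\label{prop:dual}
\leavevmode
\begin{enumerate}
\item[(a)] $X^{\vee\vee}=X$. If $X^\vee$ is a hypersurface and $[F]$ is a smooth
point of it, then $F$ is tangent to $X$ at no more than one smooth point.
\item[(b)] $X^\vee$ is a hypersurface if and only if some point of $N_X$, or
equivalently a general one, is a nondegenerate tangency.
\item[(c)] Let $X$ be smooth, and let $X^\vee$ be a hypersurface with irreducible
equation $\Delta$. If $F$ is tangent to $X$ at exactly $M$ points
$[x_1],\dots,[x_M]$, each time nondegenerately, then for some $c\neq0$
\[
\Delta(F+G)=c\,G(x_1)\cdots G(x_M)+O(|G|^{M+1}),\qquad G\in U^*.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (b) and (c)]
The equations of $N_X$ are $F(\xi(z))=0$ and $\partial_zF(\xi(z))=0$.
Differentiating them with $F$ fixed shows that the differential of
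$N_X\to\PP U^*$ has the same kernel as the Hessian of $F(\xi(z))$. Generic
smoothness now gives (b).

For (c), parametrize $X$ near $[x_k]$ with $\xi(0)=x_k$. By the implicit function
theorem, for small $G$ the function $(F+G)(\xi(z))$ has a unique critical point near
$0$, and the critical value is a holomorphic function $c_k(G)=G(x_k)+O(|G|^2)$. By
compactness, $F+G$ can be tangent to $X$ only near the $[x_k]$. Thus $\Delta(F+G)$
and $\prod_kc_k(G)$ have the same zeros near $G=0$. Neither germ has a repeated
factor, because $d\Delta\neq0$ on a dense subset of $\{\Delta=0\}$ and the linear
forms $G\mapsto G(x_k)$ are nonzero and pairwise nonproportional. Hence the two
germs differ by a unit.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{The factorization}
The following lemma compares tangency to the two varieties.

\begin{lemma}\label{lem:key}
Let $f$ have type $\lambda$, and let $u$ be a $\mu$-factorization of $f$.
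\begin{enumerate}
\item[(i)] A symmetric $F$ is tangent to $\Seg_\mu$ at $u$ if and only if it is
tangent to $\Chow_\lambda$ at $[f]$.
\item[(ii)] If $\Chow_\lambda^\vee$ is a hypersurface, $f$ is general, and $F$ is
general in the annihilator $T_f^\perp$, then the tangency at $u$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda_i\geq2$ define a quadratic form on $W$ by $q_i(b)=F(b^2f/v_i^2)$.
Applying $F$ to Lemma~\ref{lem:center} gives
\begin{equation}\label{eq:key}
F(Q(w))=F(P(a))-\frac12\sum_{i:\,\lambda_i\geq2}\ \sum_{j\in J_i}\mu_j\,q_i(b_j)
+O(|w|^3).
\end{equation}
Since $w\mapsto a$ is linear and surjective, the constant and linear terms give (i).

The quadratic term of \eqref{eq:key} is a direct sum of one form in $a$ and, for
each $i$, one form in $(b_j)_{j\in J_i}$. The form in $a$ is nondegenerate by
Proposition~\ref{prop:dual}(b) for $\Chow_\lambda$. By Lemma~\ref{lem:frac}, the
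space $S^2W\cdot f/v_i^2$ meets $T_f$ only in $0$. So as $F$ ranges over
$T_f^\perp$, the form $q_i$ ranges over all quadratic forms on $W$, and for general
$F$ it is nondegenerate. Then the left side of
\[
\sum_{j\in J_i}\mu_j\,q_i(w_j)=\lambda_i\,q_i(a_i)+\sum_{j\in J_i}\mu_j\,q_i(b_j)
\]
is nondegenerate on $W^{J_i}$. Hence so is its direct summand
$\sum_{j\in J_i}\mu_jq_i(b_j)$ on the subspace $\sum_{j\in J_i}\mu_jb_j=0$. This
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:key}(i), the left side of \eqref{eq:sets} is the union, over
$\lambda\prec\mu$, of the sets of hyperplanes tangent to $\Chow_\lambda$ at a form
of type $\lambda$. Each of these sets is dense in the corresponding
$\Chow_\lambda^\vee$, and the left side is closed. This proves \eqref{eq:sets}.

The variety $\Chow_{(d)}^\vee$ is the usual discriminant hypersurface. So
Lemma~\ref{lem:key}(ii) with $\lambda=(d)$ and Proposition~\ref{prop:dual}(b) show
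that $\Seg_\mu^\vee$ is a hypersurface.

The nonempty $\Chow_\lambda^\vee$ are irreducible proper subvarieties, and they are
distinct by biduality. By \eqref{eq:sets}, $\Sym(\Delta_\mu)$ is therefore a nonzero
constant times $\prod_{\lambda\prec\mu}\Xi_\lambda^{e_\lambda}$ for some exponents
$e_\lambda$. Fix $\lambda\prec\mu$ with $\Chow_\lambda^\vee$ a hypersurface, and
choose a general $f$ of type $\lambda$ and a general $F\in T_f^\perp$. Then $[F]$ is
a smooth point of $\Chow_\lambda^\vee$ and lies on no other $\Chow_\nu^\vee$. In
particular $\Sym(\Delta_\mu)$ vanishes to order exactly $e_\lambda$ at $F$.

By Lemma~\ref{lem:key}(i) and Proposition~\ref{prop:dual}(a), the points where $F$
is tangent to $\Seg_\mu$ are precisely the $\mu$-factorizations of $f$. There are
$M=M_{\lambda,\mu}$ of them by \eqref{eq:count}, and the tangencies are
nondegenerate by Lemma~\ref{lem:key}(ii). A symmetric $G$ takes the value $G(f)$ at
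each of them, so Proposition~\ref{prop:dual}(c) gives
\[
\Delta_\mu(F+G)=c\,G(f)^{M}+O(|G|^{M+1})\qquad\text{for } G\in S^dV^*,
\]
with $c\neq0$. Since $f\neq0$, we conclude that $e_\lambda=M_{\lambda,\mu}$.
\end{proof}

Taking $\mu=(1^d)$ gives Theorem~\ref{thm:hyp}.

\subsection{Which factors occur}

\begin{proof}[Proof of Theorem~\ref{thm:which}]
We apply Proposition~\ref{prop:dual}(b) to $\Chow_\lambda$. If $n\geq3$, take any
$f$ of type $\lambda$ for which every three of the $v_i$ are independent; if $n=2$,
take any $f$ of type $\lambda$. For $F\in T_f^\perp$ the quadratic term of $F(P(a))$
is
\[
H(a)=\sum_{i:\,\lambda_i\geq2}\binom{\lambda_i}{2}
F\Big(\frac{a_i^2f}{v_i^2}\Big)
+\sum_{i<k}\lambda_i\lambda_k\,F\Big(\frac{a_ia_kf}{v_iv_k}\Big),
\]
which we view as a form on $\bigoplus_iV/\langle v_i\rangle$. As $F$ kills $T_f$, it
has the shape $\sum_{i\leq k}\beta_{ik}(a_i,a_k)$, where $\beta_{ik}$ is a symmetric
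bilinear form on $V/\langle v_i,v_k\rangle$ and $\beta_{ii}=0$ if $\lambda_i=1$.

Every such family $(\beta_{ik})$ comes from some $F\in T_f^\perp$. For this it is
enough to show that in any relation $\sum_{i\leq k}r_{ik}/(v_iv_k)=0$ with
$r_{ik}\in S^2V$, each $r_{ik}$ lies in the ideal $(v_i,v_k)$. For $i=k$, look at
the double pole along $v_i=0$. For $i<k$ and $n\geq3$, multiply by $v_1\cdots v_s$
to get $r_{ik}\prod_{l\neq i,k}v_l\in(v_i,v_k)$, a prime ideal containing no other
$v_l$. For $i<k$ and $n=2$ the ideal contains every quadric. Three cases remain.

If all $\lambda_i\geq2$, choose the $\beta_{ii}$ nondegenerate and the other
$\beta_{ik}$ zero. Then $H$ is nondegenerate.

If $\lambda_s=1$, and $n=2$ or $s=2$, then $v_1\in\langle v_i,v_s\rangle$ for all
$i<s$. So $(0,\dots,0,v_1)$ is a nonzero vector in the kernel of every $H$.

If $n,s\geq3$, write $V=V'\oplus V''$ with $\dim V'=3$, and choose the $v_i$ in
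$V'$. Reading indices modulo $s$, let $\ell_i\in V^*$ have kernel
$\langle v_i,v_{i+1}\rangle\oplus V''$, and let $\gamma$ be a symmetric bilinear
form on $V$ with kernel $V'$. Take
\[
H(a)=\sum_{i=1}^s\ell_i(a_i)\,\ell_i(a_{i+1})+\sum_{i<k}\gamma(a_i,a_k).
\]
The first sum is nondegenerate on $\bigoplus_iV'/\langle v_i\rangle$, because
$\ell_{i-1}$ and $\ell_i$ are coordinates on $V'/\langle v_i\rangle$. The second is
nondegenerate on $(V'')^s$, because the $s\times s$ matrix with zeros on the
diagonal and ones elsewhere is invertible. So $H$ is nondegenerate.
\end{proof}

\subsection{An example}
For plane cubics the partitions $(3)$, $(2,1)$ and $(1,1,1)$ have exponents $1$, $3$
and $6$, and $\Xi_{(2,1)}=1$. At $f=xyz$ the space $T_f$ is spanned by all cubic
monomials except $x^3$, $y^3$ and $z^3$. Hence $T_f^\perp$ consists of the diagonal
cubics in the dual basis, and $\Xi_{(1,1,1)}$ is the equation of the sums of three
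cubes, which is the Aronhold invariant of degree $4$. A general diagonal cubic is
tangent to the Segre variety at the six orderings of $x,y,z$, each time
nondegenerately. This accounts for Ottaviani's $36=12+6\cdot4$.

\end{document}
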